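\documentclass{article}
\usepackage{amsmath,amssymb,enumerate,geometry,hyperref}

\newcommand{\Sd}{{\mathbb S}^{d-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\xL}{{\rm L}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fb}{f_{\beta}}
\newcommand{\sg}{{\mathsf s}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\mud}{\mu_{\rm dense}}
\newcommand{\mup}{\mu_{\rm polar}}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

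\title{Sharp rates in the nonparametric random coefficients binary choice
model with an unknown and degenerate design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe copies of $X$ and of the sign of $X^\top\beta$, where $X$ and $\beta$
are independent points of $\Sd$, and estimate the density of $\beta$ over Besov
bodies in $\xL^p$, $1\le p\le\infty$. The law of $X$ is unknown. It is only
assumed to dominate a multiple of $x_1^\alpha\,d\sigma(x)$ on a hemisphere, for
an unknown $\alpha\ge0$. For $\alpha=0$ we find the exact order of the minimax
risk in all zones and attain it adaptively. This removes both the logarithmic
gap and the knowledge of the design from the theorem of Gautier and Le Pennec.
For $\alpha>0$, which allows covariates with finite moments, we find the minimax
exponent in every dimension. Apart from two borderline cases we also find the
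exact order of the risk and the exact cost of adaptation.
\end{abstract}

\tableofcontents

\section{Introduction}
Binary choice models describe agents who select the better of two options.
Suppose that the difference of utilities is $(1,Z^\top)\tilde\beta$, where
$Z\in\R^{d-1}$, $d\ge2$, collects observed characteristics and the random vector
$\tilde\beta$ collects an error term and unobserved tastes. The choice reveals
only the sign of this difference. Dividing $(1,Z^\top)^\top$ and $\tilde\beta$ by
their Euclidean norms leads to
\begin{equation}\label{model}
Y=\sign(X^\top\beta),\qquad \beta\in\Sd,\qquad X\in H^+=\{x\in\Sd:\ x_1\ge0\}.
\end{equation}
The data are $n$ independent copies $(x_i,y_i)$ of $(X,Y)$. Let $\sigma$ be the
surface measure. The first assumption is in force throughout.

\begin{assumption}\label{ass1}
\begin{enumerate}[\textup{(}{A1.}1\textup{)}]
\item $\beta$ is independent of $X$,
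\item $\beta$ has a density $\fb$ with respect to $\sigma$, and
$\fb(x)\fb(-x)=0$ almost everywhere.
\end{enumerate}
\end{assumption}

The second one concerns the design. Our upper bounds use only (A2.1), and our
lower bounds only (A2.2).

\begin{assumption}\label{ass2}
For some $\alpha\ge0$, finite constants $A_X,B_X$, and all Borel sets
$E\subseteq H^+$,
\begin{enumerate}[\textup{(}{A2.}1\textup{)}]
\item $\Prob(X\in E)\ge B_X^{-1}\int_E x_1^\alpha\,d\sigma(x)$,
\item $\Prob(X\in E)\le A_X\int_E x_1^\alpha\,d\sigma(x)$.
\end{enumerate}
\end{assumption}

Both conditions hold when the density of $Z$ is of order
$(1+|\cdot|)^{-d-\alpha}$, for instance when $Z$ is multivariate Student with
$1+\alpha$ degrees of freedom. Condition (A2.1) with $\alpha=0$ is restrictive,
since it forces $\E|Z|=\infty$.

Nonparametric estimation in \eqref{model} goes back to \cite{IT}. Rates for a
linear estimator are derived in \cite{GK}, where an unknown or small design
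density $f_X$ is handled by plug-in and trimming. The closest work is that of
Gautier and Le Pennec \cite{GL}. Their theorems assume that $f_X$ is known and
satisfies Assumption~\ref{ass2} with $\alpha=0$. They identify the minimax
exponent $\mu$ over Besov bodies and show, for $p<\infty$, that needlet
thresholding achieves
\begin{equation}\label{eGL}
\big(\E\|\widehat\fb-\fb\|_p^p\big)^{1/p}\lesssim(\log n)^{1-1/p}\,t_n^{\mu},
\qquad t_n=\sqrt{\log n/n},
\end{equation}
with a similar bound for $p=\infty$. Their lower bounds are $n^{-\mu/2}$ in a
dense zone and $t_n^\mu$ in a sparse zone. We know of no sharper result for this
model, and of no lower bound that reflects the decay of $f_X$.

Vanishing designs have been studied in other models. For regression on an
interval, see \cite{Gaiffas} for the pointwise risk and \cite{APS} for the
$\xL^2$ risk. One-dimensional inverse problems are treated in \cite{Pensky}.
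These papers show that a single zero of the design can dictate the rate, and
our case $d=2$ is close to them. For the linear random coefficients model with
one regressor, \cite{HM} obtains the optimal pointwise rate under polynomial
tails with $\alpha>1$. Exactly adaptive $\xL^2$ rates are known for homogeneous
inverse problems in Gaussian noise \cite{JP}, and block thresholding on the
sphere is analysed in \cite{Dur}.

This paper improves on \cite{GL} in three ways, with a single estimator.
\begin{enumerate}
\item The law of $X$ is unknown. It need not be smooth or even have a density,
and this costs nothing in the rate.
\item For $\alpha=0$ the upper and lower bounds agree up to constants. This
includes the frontier between the two zones for all values of the third Besov
index.
\item Every $\alpha>0$ is allowed, and $\alpha$ need not be known. The dense
exponent changes when $\alpha>1$ and $d\ge3$. The sparse zone is replaced by a
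\emph{polar zone}, where the minimax rate has no logarithm but adaptation costs
exactly the replacement of $n$ by $n/\log n$.
\end{enumerate}
A logarithmic gap remains in two borderline cases, both outside the setting of
\cite{GL}: the frontier between the zones when $\alpha>0$, and the dense zone
when $\alpha=1$ and $d\ge3$.

The main new tool is a perturbation $\cA$ of the identity, invertible on every
$\xL^p$. The needlet coefficients of the image under $\cA$ of the odd part of
$\fb$ are averages of the regression function, with weights that vanish to
infinite order at $x_1=0$. The new dense lower bound uses perturbations
supported on thin tubes along meridians. All the main proofs are in the
appendix.

\section{Preliminaries}
Put $m=d-1$ and $e_1=(1,0,\dots,0)^\top$. We write $\|\cdot\|_p$ and
$\langle\cdot,\cdot\rangle$ for the norm of $\xL^p$ and the scalar product of
$\xL^2$, $f^-$ for the odd part of $f$, and $x_+=x\vee0$. The $k$th largest
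absolute entry of a vector $u$ is $|u|_{(k)}$. Throughout,
\[
1\le p,r\le\infty,\qquad 0<q\le\infty,\qquad s>m/r,\qquad 1\le z<\infty .
\]
The constants $c,C$ and those in $\lesssim,\gtrsim,\simeq$ may depend on these
parameters, on $d,\alpha,A_X,B_X$, on the Besov radius and on fixed tuning
choices. They do not depend on $n$, on $\fb$, or otherwise on the law of $X$.
Statements that involve $n$ are for $n$ large enough.

\subsection{Harmonic analysis}
Let $\Pi_N$ be the spherical polynomials of degree at most $N$, $L_{k,d}(x,y)$
the kernel of the projector on the harmonics of degree $k$, $\Delta$ the
Laplacian, and $E_N(f)_r=\inf_{P\in\Pi_N}\|f-P\|_r$. We use two classical
inequalities (see \cite[Chapter 4]{DX}). Jackson's inequality is
$E_N(f)_r\lesssim N^{-2k}\|\Delta^kf\|_r$. Bernstein's inequality says that, for
$P\in\Pi_N$, the partial derivatives of order $k$ of $v\mapsto P(v/|v|)$ have
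$\xL^r(\Sd)$ norm $\lesssim N^k\|P\|_r$.

\begin{definition}
Let $\|f\|_{B^s_{r,q}}=\|f\|_r+\|(2^{js}E_{2^j}(f)_r)_{j\ge0}\|_{\ell^q}$. The
class $\cF$ consists of the densities that satisfy \textup{(A1.2)} and
$\|f\|_{B^s_{r,q}}\le M$.
\end{definition}

Since $s>m/r$, the class $\cF$ is bounded in $\xL^\infty$. Jackson's inequality
gives, for an integer $k>s/2$,
\begin{equation}\label{eBesov}
\Big\|\sum_{j\ge0}h_j\Big\|_{B^s_{r,q}}\lesssim\|(2^{js}\epsilon_j)_j\|_{\ell^q},
\qquad\text{where }\epsilon_j=\|h_j\|_r+4^{-kj}\|\Delta^kh_j\|_r .
\end{equation}
Indeed $E_{2^i}(h_j)_r\lesssim(1\wedge4^{k(j-i)})\epsilon_j$, and convolution
with a geometrically decaying sequence is bounded on $\ell^q$.

\subsection{Needlets}
The following facts are from \cite{NPW,BKMP} and \cite[Sections 2.6 and 6.3]{DX}.
Fix a smooth $b$ supported in $[1/2,2]$ with $\sum_{j\ge0}b^2(t/2^j)=1$ for
$t\ge1$. For each $j\ge0$ there is a $c2^{-j}$-separated set $\Xi_j\subset\Sd$
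that carries a quadrature formula, exact on $\Pi_{2^{j+2}}$, with weights
$\omega_{j,\xi}\simeq2^{-jm}$. Set
\[
\Lambda_j(x^\top y)=\sum_kb(k/2^j)L_{k,d}(x,y),\qquad
\psi_{j,\xi}(y)=\omega_{j,\xi}^{1/2}\Lambda_j(\xi^\top y).
\]
Then $\psi_{j,\xi}$ belongs to $\Pi_{2^{j+1}}$ and is orthogonal to the
polynomials of degree at most $2^{j-1}$. For all integers $k,L\ge0$ and
$t\in[0,\pi]$,
\begin{equation}\label{eloc}
|\Lambda_j^{(k)}(\cos t)|\le C_{k,L}\,2^{j(m+2k)}(1+2^jt)^{-L}.
\end{equation}
Moreover,
\begin{equation}\label{esynth}
\Big\|\sum_{\xi\in\Xi_j}u_\xi\psi_{j,\xi}\Big\|_p
\lesssim2^{jm(1/2-1/p)}\|(u_\xi)\|_{\ell^p}.
\end{equation}
If $u\in B^s_{r,q}$ has integral zero and
$u_{j,\xi}=\langle u,\psi_{j,\xi}\rangle$, then
$u=\sum_{j,\xi}u_{j,\xi}\psi_{j,\xi}$ and
\begin{equation}\label{ecoef}
2^{jm(1/2-1/r)}\|(u_{j,\xi})_\xi\|_{\ell^r}\le D_j2^{-js},\qquad
\|(D_j)\|_{\ell^q}\lesssim\|u\|_{B^s_{r,q}}.
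\end{equation}
We group the nodes into blocks according to their distance from the poles
$\pm e_1$:
\[
B_{j,l}=\Big\{\xi\in\Xi_j:\ 2^l\le1\vee2^j\sqrt{1-\xi_1^2}<2^{l+1}\Big\},
\qquad0\le l\le j.
\]
By separation, $|B_{j,l}|\lesssim2^{lm}$. Empty blocks are ignored.

\subsection{The operators}
Let $\sg_x(y)=\sign(x^\top y)$ and $\cK f(x)=\langle f,\sg_x\rangle$. In
\cite{GL} a needlet coefficient is estimated by averaging
$2y_i\,\cK^{-1}\psi^-_{j,\xi}(x_i)/f_X(x_i)$. The variance of this average is in
general infinite when $f_X\simeq x_1^\alpha$ with $\alpha\ge1$. We therefore
change the function whose coefficients are estimated.

Fix a smooth $\chi\ge0$, compactly supported in $(1,2)$, with
$\int\chi(\rho)\,d\rho/\rho=1$. Extend a function $f$ on $\Sd$ to
$\R^d\setminus\{0\}$ by $F(v)=|v|^{-d}f(v/|v|)$. For $t\ge4$ and $y\in\Sd$, let
\[
\cS_tf(y)=\frac12\int\big(F(\rho y+te_1)+F(\rho y-te_1)\big)\chi(\rho)\rho^{m}\,d\rho .
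\]
Let $(c_k)_{k\ge0}$ be the Taylor coefficients of the entire function
$t\mapsto\prod_{l\ge1}(1-2^{-l}t)/(1-2^{-l})$. Then
\begin{equation}\label{eSeeley}
\sum_kc_k=1,\qquad\text{and for all integers }l\ge1,\quad
\sum_kc_k2^{kl}=0,\quad\sum_k|c_k|2^{kl}<\infty .
\end{equation}
Sequences of this kind come from Seeley's extension theorem \cite{Seeley}. Define
\[
\cA=I-\sum_{k\ge0}c_k\cS_{2^kT},\qquad\varphi_{j,\xi}=\cA^*\psi_{j,\xi}^- .
\]

\begin{proposition}\label{propA}
There is $T\ge4$, depending only on $d$ and $\chi$, such that:
\begin{enumerate}[\textup{(}i\textup{)}]
\item $\cA$ preserves parity and is bounded on $B^s_{r,q}$, and
$\|\cA f-f\|_p\le\|f\|_p/2$ for all $p\in[1,\infty]$. In particular $\cA^{-1}$
has norm at most $2$ on $\xL^p$.
\item $\varphi_{j,\xi}=\cK g_{j,\xi}$ for an odd function $g_{j,\xi}$ such that,
for every $L$,
\begin{equation}\label{eg}
|g_{j,\xi}(x)|\le C_L\,2^{j(m/2+1)}\,\big(1\wedge2^j|x_1|\big)^L\,
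\big(1+2^j|x^\top\xi|\big)^{-L}.
\end{equation}
\end{enumerate}
\end{proposition}

\section{Identification of $\fb$}
By (A1.1), $\E[Y|X=x]=\cK\fb^-(x)$. By (A1.2), $\fb=2(\fb^-)_+$, as observed in
\cite{GK,GL}. From now on $u=\cA\fb^-$. This function is odd, and
Proposition~\ref{propA} gives
\begin{equation}\label{eid}
u_{j,\xi}=\langle\fb^-,\varphi_{j,\xi}\rangle
=2\int_{H^+}g_{j,\xi}(x)\,\cK\fb^-(x)\,d\sigma(x),\qquad
\fb=2\,(\cA^{-1}u)_+ .
\end{equation}
Hence $\fb$ is identified under (A2.1). The passage from $u$ to $\fb$ is stable:
for every function $\check u$,
\begin{equation}\label{estable}
\|2(\cA^{-1}\check u)_+-\fb\|_p\le4\|\check u-u\|_p .
\end{equation}
Also $\|u\|_{B^s_{r,q}}\lesssim1$ when $\fb\in\cF$. It is thus enough to
estimate $u$.

\section{Lower bounds}
The maximal and minimax risks are
\[
\cR_n(\widehat f)=\sup_{\fb\in\cF}\big(\E\|\widehat f-\fb\|_p^z\big)^{1/z},
\qquad\cR_n^*=\inf_{\widehat f}\cR_n(\widehat f).
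\]
The estimators in the infimum may use the law of $X$ and all the parameters. Let
$a=\alpha\wedge1$ if $d\ge3$ and $a=\alpha$ if $d=2$. With $\delta=1/r-1/p$,
define the positive numbers
\[
\kappa=d-\frac12+\frac{\alpha-a}2,\qquad
\kappa'=d-\frac12+\frac\alpha2-\frac mp,\qquad s'=s-m\delta,
\]
and the exponents
\[
\mud=\frac s{s+\kappa},\qquad\mup=\frac{s'}{s'+\kappa'},\qquad\mu=\mud\wedge\mup .
\]
The \emph{dense}, \emph{critical} and \emph{polar} zones are defined by
$\mud<\mup$, $\mud=\mup$ and $\mud>\mup$. Equivalently,
\begin{equation}\label{ezone}
\frac sp-\delta\kappa-\frac{sa}{2m}
\end{equation}
is positive, zero and negative, respectively. For $\alpha=0$ the polar zone and
$\mup$ are the sparse zone and the sparse exponent of \cite{GL}. The rates
$\underline\rho_n$ and $\overline\rho_n$ of our lower and upper bounds are as
follows.

\begin{center}
\renewcommand{\arraystretch}{1.3}
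\begin{tabular}{l|c|c}
Zone & $\underline\rho_n$ & $\overline\rho_n$\\\hline
dense, $\alpha\ne1$ or $d=2$ & $n^{-\mu/2}$ & $n^{-\mu/2}$\\
polar, $\alpha=0$ & $t_n^\mu$ & $t_n^\mu$\\
critical, $\alpha=0$ & $t_n^\mu(\log n)^{(1-r/q)_+/p}$ & $t_n^\mu(\log n)^{(1-r/q)_+/p}$\\
polar, $\alpha>0$ & $n^{-\mu/2}$ & $t_n^\mu$\\\hline
dense, $\alpha=1$ and $d\ge3$ & $n^{-\mu/2}$ & $t_n^\mu$\\
critical, $\alpha>0$ & $n^{-\mu/2}$ & $n^{-\mu/2}(\log n)^2$
\end{tabular}
\end{center}
In the third line the exponent of $\log n$ is $0$ when $p=\infty$.

\begin{theorem}\label{t1}
Assume \textup{(A2.2)} and $M\ge M_0(d,s,r,q)$.
\begin{enumerate}[\textup{(}i\textup{)}]
\item We have $\cR_n^*\gtrsim\underline\rho_n$.
\item There is a ${\rm C}^\infty$ density $f_0\in\cF$, depending only on $d$, with
the following property. If
$\E_{f_0}\|\widehat f-f_0\|_p\lesssim n^{-\mup/2-\eta}$ for some $\eta>0$, then
$\cR_n(\widehat f)\gtrsim t_n^{\mup}$.
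\end{enumerate}
\end{theorem}

A condition on $M$ is needed because $\cF$ is empty for small $M$. The hypotheses
used in \cite{GL} are perturbations of the uniform density, so they do not
satisfy (A1.2). Ours are supported in a fixed cap inside $H^+$. Theorem~\ref{t1}
therefore holds within the identified model, and even under the hemisphere
restriction of \cite{IT,GK}.

The geometry behind the rates is the following. When $x_1$ is small, the great
sphere $x^\perp$ passes close to the poles. These are the poorly sampled values
of $x$. They are the only ones that detect a small bump at a pole, which gives
$\mup$. They also carry most of the information on a thin tube along a meridian,
which gives the term $\alpha-a=(\alpha-1)_+$ in $\kappa$ when $d\ge3$.

\section{Adaptive estimation by needlet thresholding}
\subsection{Linear estimators of the coefficients}
Let $\lambda=1/\log n$. Let $\widetilde f$ minimise
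$\sum_i(y_i-\cK h(x_i))^2+\lambda\|h\|_2^2$ over odd $h\in\xL^2$, so that
\[
\widetilde f=\widehat Q^{-1}\sum_{i=1}^ny_i\sg_{x_i},\qquad
\widehat Q=\lambda I+\sum_{i=1}^n\sg_{x_i}\otimes\sg_{x_i}.
\]
Computing $\widetilde f$ amounts to solving an $n\times n$ linear system, with
the explicit kernel
$\langle\sg_x,\sg_{x'}\rangle=\sigma(\Sd)(1-\frac2\pi\arccos x^\top x')$. We
estimate $u_{j,\xi}$ by
\[
\widehat u_{j,\xi}=\langle\widetilde f,\varphi_{j,\xi}\rangle .
\]
The penalty is far too small to make $\widetilde f$ a good estimator. Its role
is to produce weights that replace $1/f_X(x_i)$. This use of undersmoothed ridge
regression is known in the estimation of linear functionals (see \cite{HMZ}).

For a block $B=B_{j,l}$, consider the observable matrix
$\Gamma_B=(\langle\varphi_{j,\xi},\widehat Q^{-1}\varphi_{j,\xi'}\rangle)_{\xi,\xi'\in B}$.
Let $V_B^2$ be its largest diagonal entry and $W_B^2$ its largest eigenvalue.

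\subsection{Nonlinear estimator with data-driven thresholds}
For $\gamma>0$ and $1\le k\le|B|$, define the nonincreasing thresholds
\[
\tau_{B,k}=V_B\Big(1+\sqrt{2\log(2|B|/k)}\Big)
+\sqrt{8\gamma\log n}\,\Big(V_B\wedge\frac{W_B}{\sqrt k}\Big).
\]
Within each block, rank the $\widehat u_{j,\xi}$ by decreasing absolute value,
breaking ties in a fixed order. Keep the coefficient of rank $k$ if its absolute
value exceeds $2\tau_{B,\lceil k/2\rceil}$, and replace it by $0$ otherwise. Call
the result $\check u_{j,\xi}$. The estimator is
\begin{equation}\label{eest}
\widehat\fb=2\Big(\cA^{-1}\sum_{j=0}^J\sum_{\xi\in\Xi_j}
\check u_{j,\xi}\psi_{j,\xi}\Big)_+,\qquad
J=\Big\lfloor\frac{\log_2n}{2d-1}\Big\rfloor .
\end{equation}
It does not depend on $s,r,q,M,p,\alpha,B_X$ or the law of $X$. The idea of
letting thresholds decrease with the rank comes from false discovery rate
thresholding \cite{ABDJ}. The term in $W_B$ accounts for the correlations
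between coefficients.

\begin{theorem}\label{t2}
Assume \textup{(A2.1)}.
\begin{enumerate}[\textup{(}i\textup{)}]
\item If $\gamma\ge2z$, then $\cR_n(\widehat\fb)\lesssim\overline\rho_n$.
\item In the polar zone with $\alpha>0$, there is an estimator $\widehat f$, which
uses $s,r,p,\alpha$ but not the law of $X$, such that
$\cR_n(\widehat f)\lesssim n^{-\mu/2}$.
\end{enumerate}
\end{theorem}

Under Assumption~\ref{ass2} and for $M\ge M_0$, the two theorems give
$\cR_n^*\simeq\underline\rho_n$ in the first four lines of the table. In the
first three, which cover the whole case $\alpha=0$, the estimator $\widehat\fb$
attains this order. It improves on \eqref{eGL} by the factor
$(\log n)^{1-1/p+\mu/2}$ in the dense zone and by $(\log n)^{1-1/p}$ in the
sparse zone.

In the fourth line the logarithm in $\overline\rho_n$ cannot be avoided by an
adaptive estimator. Indeed $\mu$ is strictly increasing in $s$. So
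Theorem~\ref{t1}~(ii) applies to any estimator that is optimal, even up to
logarithms, over a smoother class containing $f_0$.

For example, take $d\ge3$ and a H\"older class, $r=q=\infty$. Then
\[
\cR_n^*\simeq n^{-\frac{s}{2s+2d-1+(\alpha-1)_+}}\quad(p=2,\ \alpha\ne1),\qquad
\cR_n^*\simeq n^{-\frac{s}{2s+2d-1+\alpha}}\quad(p=\infty,\ \alpha>0).
\]

\section{Appendix}
The Euclidean Fourier transform is
${\mathfrak F}\Phi(\zeta)=\int e^{-i\zeta^\top v}\Phi(v)\,dv$.

\subsection{Proof of Proposition \ref{propA}}
\subsubsection{Boundedness and invertibility}
The operator $\cS_t$ commutes with $y\mapsto-y$. The points $\rho y\pm te_1$ lie
in the shell $t-2\le|v|\le t+2$. Hence
$\|\cS_tf\|_\infty\lesssim t^{-d}\|f\|_\infty$ and
\[
\|\cS_tf\|_1\lesssim\int_{t-2\le|v|\le t+2}|F(v)|\,dv=\|f\|_1\log\frac{t+2}{t-2}.
\]
By interpolation, $\|\cS_tf\|_p\le C\|f\|_p/t$ for all $p$, with $C=C(d,\chi)$. We
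take $T=4\vee2C\sum_k|c_k|$.

Now let $f=P\in\Pi_N$. For a multi-index $\nu$ we have
$\partial^\nu F(v)=|v|^{-d-|\nu|}P_\nu(v/|v|)$, where
$\|P_\nu\|_r\lesssim N^{|\nu|}\|P\|_r$ by Bernstein's inequality. Since $|v|\ge2$
on the shell, differentiation under the integral gives
$|\Delta^k\cS_tP|\lesssim\sum_{|\nu|\le2k}\cS_t|P_\nu|$, uniformly in $t\ge4$.
Thus $\|\Delta^k\cA P\|_r\lesssim N^{2k}\|P\|_r$. Taking differences of best
approximations, any $f\in B^s_{r,q}$ is a sum $\sum_jP_j$ with $P_j\in\Pi_{2^j}$
and $\|(2^{js}\|P_j\|_r)_j\|_{\ell^q}\lesssim\|f\|_{B^s_{r,q}}$. Applying
\eqref{eBesov} to $h_j=\cA P_j$ completes the proof of (i).

\subsubsection{A formula for $g_{j,\xi}$}
Let $\Phi(v)=\chi(|v|)\psi^-_{j,\xi}(v/|v|)$ and
\[
\widetilde\Phi(v)=\Phi(v)-\frac12\sum_kc_k\big(\Phi(v-2^kTe_1)+\Phi(v+2^kTe_1)\big).
\]
Both are odd Schwartz functions, by \eqref{eSeeley}. Polar coordinates give
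$\langle\cA f,\psi^-_{j,\xi}\rangle=\int_{\R^d}F\widetilde\Phi$ for all
$f\in\xL^2$, that is,
$\varphi_{j,\xi}(y)=\int_0^\infty\widetilde\Phi(\rho y)\,d\rho/\rho$. Next,
\[
{\mathfrak F}\widetilde\Phi(\zeta)=\Theta(\zeta_1){\mathfrak F}\Phi(\zeta),
\qquad\Theta(t)=1-\sum_kc_k\cos(2^kTt).
\]
Taylor's formula and \eqref{eSeeley} give $|\Theta(t)|\le C_L(1\wedge|t|)^L$ for
every $L$. By Fourier inversion and oddness,
$\widetilde\Phi(v)=i(2\pi)^{-d}\int\sin(\zeta^\top v)\,{\mathfrak F}\widetilde\Phi(\zeta)\,d\zeta$.
The integrals $\int_0^R\sin(\rho t)\,d\rho/\rho$ are uniformly bounded and tend to
$\frac\pi2\sign t$ as $R\to\infty$. Dominated convergence yields
$\varphi_{j,\xi}=\cK g_{j,\xi}$, with the real and odd function
\begin{equation}\label{egdef}
g_{j,\xi}(x)=\frac{i\pi}{2(2\pi)^d}\int_0^\infty
\Theta(\rho x_1)\,{\mathfrak F}\Phi(\rho x)\,\rho^m\,d\rho .
\end{equation}
This last step is the classical computation of the multiplier of an odd singular
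integral \cite[Chapter II]{Stein}.

\subsubsection{Localisation}
Let $N=2^j$ and $x\in\Sd$. By \eqref{eloc},
$\|\psi_{j,\xi}\|_1\lesssim N^{-m/2}$, so $|{\mathfrak F}\Phi|\lesssim N^{-m/2}$.
We improve this bound in three ways, each valid for every integer $L$.

First, Bernstein's inequality gives
$\|\partial^\nu\Phi\|_1\lesssim N^{|\nu|-m/2}$. Hence
$|{\mathfrak F}\Phi(\rho x)|\lesssim N^{-m/2}(1+\rho/N)^{-L}$.

Second, on functions of $\varrho=|v|$ and $t=\xi^\top v/|v|$, the derivative
$\xi^\top\nabla$ acts as $t\partial_\varrho+\varrho^{-1}(1-t^2)\partial_t$. By
induction, $(\xi^\top\nabla)^L[\chi(\varrho)\Lambda_j(t)]$ is a combination of
the functions $(1-t^2)^k\Lambda_j^{(k)}(t)$, $k\le L$. Its coefficients are
polynomial in $t$, smooth and compactly supported in $\varrho$, and independent
of $j$. By \eqref{eloc} these functions are bounded in $\xL^1(\Sd)$. Thus
$\|(\xi^\top\nabla)^L\Phi\|_1\lesssim N^{-m/2}$, and
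$|{\mathfrak F}\Phi(\rho x)|\lesssim N^{-m/2}(1+\rho|x^\top\xi|)^{-L}$.

Third, $\psi^-_{j,\xi}$ is orthogonal to the polynomials of degree at most $N/2$.
By Jackson's theorem on $[-1,1]$, for $\varrho\le2$ the function
$t\mapsto e^{-i\varrho\rho t}$ is within uniform distance $C_L((1+\rho)/N)^L$ of
such a polynomial. Taking $t=x^\top y$ gives
$|{\mathfrak F}\Phi(\rho x)|\lesssim N^{-m/2}(1+N/(1+\rho))^{-L}$.

We have $1+N|x^\top\xi|\le(1+N/(1+\rho))(1+\rho|x^\top\xi|)$. The geometric mean
of the three bounds therefore gives, for all $L$ and $L'$,
\[
|{\mathfrak F}\Phi(\rho x)|\lesssim N^{-m/2}(1+N|x^\top\xi|)^{-L}(1+\rho/N)^{-L'}.
\]
Also $|\Theta(\rho x_1)|\lesssim(1\wedge N|x_1|)^L(1+\rho/N)^L$. Inserting these
bounds in \eqref{egdef}, with $L'=L+m+2$, proves \eqref{eg}.\hfill$\square$

\subsection{Proof of Theorem \ref{t1}}
By Jensen's inequality we may take $z=1$.

\subsubsection{Reduction to a chart}
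Parametrise the open hemisphere by $(1,w^\top)^\top/\sqrt{1+|w|^2}$, $w\in\R^m$,
so that $d\sigma=(1+|w|^2)^{-d/2}dw$. Fix a smooth probability density $h_*$ on
$\R^m$, supported in $\{|w|\le3\}$ and equal to a constant $c_*>0$ on
$\{|w|\le2\}$. A \emph{perturbation} is a smooth function $h$ supported in the
unit ball, with $\int h=0$ and $|h|\le c_*$. It defines a density
$f_h=(1+|w|^2)^{d/2}(h_*+h)$ on the hemisphere, which we extend by $0$. This
density satisfies (A1.2), and $f_0$ corresponds to $h=0$.

For functions supported in the unit ball, Lebesgue and Sobolev norms in the chart
and on the sphere are equivalent. We choose $M_0$ such that $f_h\in\cF$ whenever
$\|f_h-f_0\|_{B^s_{r,q}}\le1$.

Write $x=(t,\omega^\top)^\top/\sqrt{1+t^2}$ with $\omega\in{\mathbb S}^{m-1}$, and
put
\[
k_h(t,\omega)=\int\sign(t+\omega^\top w)h(w)\,dw,\qquad
I_\alpha(h)=\int_{{\mathbb S}^{m-1}}\int_\R|t|^\alpha k_h(t,\omega)^2\,dt\,d\omega .
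\]
Then $\cK(f_h-f_{h'})(x)=k_{h-h'}(t,\omega)$, which vanishes for $|t|\ge1$. For
$|t|\le1$, both choices have probability at least
$c_*\,{\rm vol}\{|w|\le2,\ w_1>1\}>0$ under every $f_h$. By (A2.2), the laws $P_h$
of one observation therefore satisfy
\begin{equation}\label{echi}
{\rm KL}(P_h,P_{h'})\le\chi^2(P_h,P_{h'})\lesssim I_\alpha(h-h').
\end{equation}
The next lemma combines the arguments of Assouad and Fano (see \cite{Tsyb}).

\begin{lemma}\label{lemprod}
There is $c^*>0$ with the following property. Let $U_1,\dots,U_G$ be disjoint
Borel sets. For each $g$, let $\cH_g$ be a finite set of at least two
perturbations supported in $U_g$. Suppose that distinct $h,h'\in\cH_g$ satisfy
$\|h-h'\|_p\ge\delta_g$ and $nI_\alpha(h-h')\le c^*\log|\cH_g|$. Suppose also that
$f_{h_1+\dots+h_G}\in\cF$ for all choices of $h_g\in\cH_g$. Then
$\cR_n^*\gtrsim\|(\delta_g)\|_{\ell^p}$.
\end{lemma}

\begin{proof}
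Draw the $h_g$ independently and uniformly. Given $\widehat f$, let
$\widehat h_g$ be the $h\in\cH_g$ for which $f_h$ is closest to $\widehat f$ in
$\xL^p(U_g)$. The loss is then
$\gtrsim\|(\delta_g\ind_{\widehat h_g\ne h_g})_g\|_{\ell^p}$. Condition on the
other components and use \eqref{echi}. For $c^*$ small, Pinsker's inequality (if
$|\cH_g|=2$) or Fano's inequality (if $|\cH_g|\ge3$) gives
$\Prob(\widehat h_g\ne h_g)\ge1/4$. This settles the case $p=\infty$. For
$p<\infty$, the variable
$S=\sum_g\delta_g^p\ind_{\widehat h_g\ne h_g}/\sum_g\delta_g^p$ lies in $[0,1]$,
so $\E S^{1/p}\ge\E S\ge1/4$.
\end{proof}

\subsubsection{Bumps and tubes}
Fix an integer $K$ with $4K\ge d+2\lceil\alpha/2\rceil$. Let $\chi_0(t)=\chi(2t)$
and $N=2^j$. We use functions $h=\Delta_w^KH$ of two kinds, where $\Delta_w$ is
the Laplacian of $\R^m$.
\begin{itemize}
\item \emph{Bumps}: $H(w)=N^{-2K}\prod_{i=1}^m\chi_0(Nw_i-k_i)$, where
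$k\in{\mathbb Z}^m$ is such that the cube $(k+[0,1]^m)/N$ lies in the unit ball.
We set ${\sf v}=N^{-m}$. The \emph{central bump} is the one with $k=0$.
\item \emph{Tubes}, for $d\ge3$:
$H(w)=N^{-2K}\chi_0(mw_1)\prod_{i=2}^m\chi_0(Nw_i/w_1-k_i)$, with integers
$0\le k_i<N$. We set ${\sf v}=N^{1-m}$.
\end{itemize}
For $N$ large, each family has $\simeq1/{\sf v}$ members. Their supports are
disjoint and have volume $\lesssim{\sf v}$. Moreover $\int h=0$ and
$\|\partial^\nu H\|_\infty\lesssim N^{|\nu|-2K}$.

\begin{lemma}\label{lematom}
Bumps and tubes satisfy $\|h\|_p\simeq{\sf v}^{1/p}$ and
$I_\alpha(h)\lesssim N^{-d}{\sf v}$. Tubes and the central bump satisfy
$I_\alpha(h)\lesssim N^{-d-\alpha}{\sf v}$.
\end{lemma}

\begin{proof}
We have $\|h\|_\infty\lesssim1$. By Plancherel's theorem,
\[
N^{-2K}\|h\|_1\gtrsim\Big|\int hH\Big|\ge\|\partial_m^KH\|_2^2\gtrsim N^{-2K}{\sf v}.
\]
H\"older's inequality then gives $\|h\|_p\simeq{\sf v}^{1/p}$.

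An integration by parts in $t$ gives
\[
\int e^{i\rho t}k_h(t,\omega)\,dt=\frac{2i}\rho\,{\mathfrak F}h(\rho\omega)
=2i(-1)^K\rho^{2K-1}{\mathfrak F}H(\rho\omega).
\]
Let ${\sf D}=w^\top\nabla$. Then $\rho\partial_\rho$ acts on
${\mathfrak F}H(\rho\omega)$ as $-({\sf D}+m)$ acts on $H$. So the $k$th
derivative in $\rho$ of the last display is a linear combination of the functions
$\rho^{2K-1-k}{\mathfrak F}({\sf D}^lH)(\rho\omega)$, $l\le k$. For
$k\le\lceil\alpha/2\rceil$, Plancherel's theorem in $t$ and polar coordinates
yield
\begin{equation}\label{eI}
I_{2k}(h)\lesssim\sum_{l\le k}\int_{\R^m}|\zeta|^{4K-2k-d}\,
|{\mathfrak F}({\sf D}^lH)(\zeta)|^2\,d\zeta .
\end{equation}
The bounds on the derivatives and on the support of $H$ give
$\int|\zeta|^{2\theta}|{\mathfrak F}H|^2\lesssim N^{2\theta-4K}{\sf v}$ for integers
$\theta\ge0$. By H\"older's inequality this holds for all real $\theta\ge0$. Since
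$k_h$ vanishes for $|t|\ge1$, we get
$I_\alpha(h)\le I_0(h)\lesssim N^{-d}{\sf v}$.

The operator ${\sf D}$ commutes with dilations and annihilates functions of
$w_i/w_1$. For the central bump and for tubes, ${\sf D}^lH$ therefore obeys the
same bounds as $H$, and \eqref{eI} gives $I_{2k}(h)\lesssim N^{-d-2k}{\sf v}$.
H\"older's inequality between $k=0$ and $k=\lceil\alpha/2\rceil$ finishes the
proof.
\end{proof}

Suppose that a perturbation $h$ is made, at each level $j$, of at most $G_j$
members of one family, multiplied by an amplitude $A_j$. By \eqref{eBesov},
\begin{equation}\label{emember}
\|f_h-f_0\|_{B^s_{r,q}}\lesssim
\big\|\big(2^{js}A_j(G_j{\sf v}_j)^{1/r}\big)_j\big\|_{\ell^q}.
\end{equation}
In all the constructions below the amplitudes tend to $0$. They also carry a
small constant factor $c$. It is chosen so that \eqref{emember} gives $f_h\in\cF$
and so that the condition on $I_\alpha$ in Lemma~\ref{lemprod} holds.

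\subsubsection{The dense exponent}
Use tubes if $d\ge3$ and $\alpha>1$, and bumps otherwise. In both cases
$I_\alpha(h)\lesssim N^{-2\kappa}$. Take $N^{s+\kappa}\simeq\sqrt n$,
$A=cN^{-s}$, and one set $\cH_g=\{0,Ah\}$ for each member $h$ of the family. Then
$nI_\alpha(Ah)\lesssim c^2$, $\delta_g\simeq A{\sf v}^{1/p}$ and
$G\simeq1/{\sf v}$. Lemma~\ref{lemprod} gives
$\cR_n^*\gtrsim A\simeq n^{-\mud/2}$, in every zone.

\subsubsection{The polar exponent and the cost of adaptation}
Take $A=cN^{m/r-s}$. Every bump satisfies $\|Ah\|_p\simeq cN^{-s'}$. The central
bump satisfies $I_\alpha(Ah)\lesssim c^2N^{-2(s'+\kappa')}$, and so does every bump
when $\alpha=0$.

Take $G=1$, $\cH_1=\{0,Ah\}$ with $h$ the central bump, and
$N^{s'+\kappa'}\simeq\sqrt n$. This gives $\cR_n^*\gtrsim n^{-\mup/2}$. If
$\alpha=0$, take instead $N^{s'+\kappa'}\simeq1/t_n$, and let $\cH_1$ consist of
all the bumps multiplied by $A$. Then $\log|\cH_1|\simeq\log n$, and we obtain
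$\cR_n^*\gtrsim t_n^{\mup}$. Both bounds hold in every zone.

For (ii), take the central bump and $N^{s'+\kappa'}\simeq1/t_n$. Let
$\delta_n=\|f_{Ah}-f_0\|_p\simeq ct_n^{\mup}$ and
$E=\{\|\widehat f-f_0\|_p\ge\delta_n/2\}$. Markov's inequality gives
$P_0^{\otimes n}(E)\lesssim n^{-\eta}$. By the Cauchy--Schwarz inequality and
\eqref{echi},
\[
P_{Ah}^{\otimes n}(E)^2\le\big(1+\chi^2(P_{Ah},P_0)\big)^nP_0^{\otimes n}(E)
\lesssim n^{Cc^2-\eta},
\]
which tends to $0$ for $c$ small. Outside $E$ we have
$\|\widehat f-f_{Ah}\|_p\ge\delta_n/2$. This proves (ii). The argument is that of
\cite{Lepski,BL} for estimation at a point.

\subsubsection{The critical zone when $\alpha=0$}
Only the case $p<\infty$, $q>r$ is left. Here $\kappa p=(s+\kappa)r$ and
$\mu=1-r/p$. Fix $b_1,b_2$ with $1/(s+\kappa)<b_1<b_2<1/(s+\kappa-m/r)$. We use
bumps at the $\simeq\log n$ levels $j$ with $t_n^{-b_1}\le2^j\le t_n^{-b_2}$, and
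set
\[
A_j=ct_n2^{j\kappa},\qquad
G_j=\Big\lfloor2^{jm}\big(t_n2^{j(s+\kappa)}(\log n)^{1/q}\big)^{-r}\Big\rfloor .
\]
By the choice of $b_2$, $\max_jA_j\to0$ and $\min_jG_j\to\infty$. By the choice of
$b_1$, $G_j2^{-jm}\le n^{-2\eta}$ for some $\eta>0$.

Cut $[0,1/m]^m$ into slabs of equal width, one for each level. The slab of level
$j$ contains $\gtrsim2^{jm}/\log n$ bumps of that level. We can thus form in it
$G_j$ disjoint groups of $\lceil n^\eta\rceil$ bumps. Each group, multiplied by
$A_j$, is one set $\cH_g$. We have $nI_0(A_jh)\lesssim c^2\log n$, and the
right-hand side of \eqref{emember} is $\lesssim c$. Lemma~\ref{lemprod} gives
\[
(\cR_n^*)^p\gtrsim\sum_jA_j^pG_j2^{-jm}\simeq t_n^{p-r}(\log n)^{1-r/q}.
\]
This completes the proof of Theorem~\ref{t1}.\hfill$\square$

\subsection{Control of the design}
Let $Q=\E\widehat Q$, so that
$\langle h,Qh\rangle=\lambda\|h\|_2^2+n\E[\cK h(X)^2]$. We use twice the identity
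\begin{equation}\label{edual}
\langle\varphi,Q^{-1}\varphi\rangle=\sup_{h\ne0}
\frac{\langle\varphi,h\rangle^2}{\langle h,Qh\rangle}.
\end{equation}

\begin{lemma}\label{lemQ}
Under \textup{(A2.1)}, the event $\Omega=\{\widehat Q\succeq Q/2\}$ has probability
at least $1-\exp(-n^c)$.
\end{lemma}

\begin{proof}
Since $\|\sg_x-\sg_{x'}\|_2^2\lesssim|x-x'|$, we have
$\cK h(x)^2\lesssim\cK h(x')^2+|x-x'|\,\|h\|_2^2$. By (A2.1), the cap of radius
$\varrho\le1$ around any $x\in H^+$ has probability $\gtrsim\varrho^{m+\alpha}$.
Averaging over $x'$ in this cap, under the law of $X$, gives
\[
\cK h(x)^2\lesssim\varrho^{-m-\alpha}\E[\cK h(X)^2]+\varrho\|h\|_2^2 .
\]
Take $\varrho=n^{-1/(d+\alpha)}$. By \eqref{edual}, the vectors
$\zeta_i=Q^{-1/2}\sg_{x_i}$ satisfy $\|\zeta_i\|_2^2\le U$, where
$U=Cn^{-1/(d+\alpha)}\log n$.

We use the matrix Bernstein inequality of \cite[Theorem 4]{HKZ}. It states that
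independent centred symmetric matrices $Z_i\preceq UI$, with
$\sum_i\E Z_i^2\preceq vI$ and ${\rm tr}\sum_i\E Z_i^2\le v\bar k$, satisfy
\[
\Prob\Big(\lambda_{\max}\Big(\sum_iZ_i\Big)>\sqrt{2vt}+Ut/3\Big)
\le\frac{\bar k\,t}{e^t-t-1},\qquad t>0 .
\]
It extends to operators by compression to an increasing sequence of
finite-dimensional subspaces. Take
$Z_i=\E[\zeta_i\otimes\zeta_i]-\zeta_i\otimes\zeta_i$, so that
$\sum_iZ_i=I-Q^{-1/2}\widehat QQ^{-1/2}$. We have
$\E Z_i^2\preceq U\,\E[\zeta_i\otimes\zeta_i]$ and
$n\E[\zeta_i\otimes\zeta_i]\preceq I$. So we can take $v=U$ and $\bar k=nU$. For
$t=1/(16U)$ we have $\sqrt{2vt}+Ut/3<1/2$, and the lemma follows.
\end{proof}

Let $\iota=1$ if $\alpha=1$ and $d\ge3$, and $\iota=0$ otherwise. Define
\[
\sigma_{j,l}^2=n^{-1}\,2^{j(d+\alpha)}\,2^{-la}(1+l)^\iota .
\]

\begin{lemma}\label{lemV}
Under \textup{(A2.1)}, on $\Omega$, every block $B=B_{j,l}$ satisfies
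$V_B\lesssim\sigma_{j,l}$ and $W_B\lesssim2^{l(m-1)/2}\sigma_{j,l}$.
\end{lemma}

\begin{proof}
Let $\theta\in\R^B$, $g=\sum_\xi\theta_\xi g_{j,\xi}$ and $N=2^j$. We have
$\langle\cK g,h\rangle=2\int_{H^+}g\,\cK h\,d\sigma$. By \eqref{edual}, the
Cauchy--Schwarz inequality and (A2.1), on $\Omega$,
\[
\theta^\top\Gamma_B\theta\le2\langle\cK g,Q^{-1}\cK g\rangle
\le\frac{8B_X}n\int_{H^+}g^2x_1^{-\alpha}\,d\sigma .
\]
Put $\pi_\xi(x)=(1+N|x^\top\xi|)^{-L}$ with $L\ge\alpha+3$. By \eqref{eg},
\[
\theta^\top\Gamma_B\theta\lesssim\frac{N^{d+1+\alpha}}n
\int(1+N|x_1|)^{-\alpha}\Big(\sum_{\xi\in B}|\theta_\xi|\pi_\xi(x)\Big)^2d\sigma(x).
\]
We have $\pi_\xi^2\le\pi_\xi$ and
$(\sum|\theta_\xi|\pi_\xi)^2\le(\sum\theta_\xi^2\pi_\xi)(\sum\pi_\xi)$. It therefore
suffices to show that
\begin{equation}\label{etwo}
\sup_x\sum_{\xi\in B}\pi_\xi(x)\lesssim2^{l(m-1)},\qquad
\max_{\xi\in B}\int(1+N|x_1|)^{-\alpha}\pi_\xi\,d\sigma
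\lesssim N^{-1}2^{-la}(1+l)^\iota .
\end{equation}

For the first bound, consider the nodes $\xi\in B$ with $N|x^\top\xi|\le k$, where
$k\ge1$. They are the centres of disjoint caps of radius $\simeq1/N$. These caps
lie in a strip of width $\lesssim k/N$ around $x^\perp$, and within distance
$\lesssim2^l/N$ of the poles. That region has measure
$\lesssim(k/N)(2^l/N)^{m-1}$. So there are $\lesssim k2^{l(m-1)}$ such nodes, and
we sum over $k$ against $k^{-L}$.

For the second bound, write $x=t\xi+\sqrt{1-t^2}\,y$, with $y$ in the unit sphere
of $\xi^\perp$. Then $|x-y|\le2|t|$, so $1+N|y_1|\le(1+N|x_1|)(1+2N|t|)$. The
integral is thus at most a constant times
\[
\int_{-1}^1(1+N|t|)^{\alpha-L}(1-t^2)^{m/2-1}dt\int(1+N|y_1|)^{-\alpha}dy
\lesssim\frac1N\int(1+N|y_1|)^{-\alpha}dy .
\]
Now $y_1=\sqrt{1-\xi_1^2}\;y^\top e$ for a unit vector $e\in\xi^\perp$, so that
$1+N|y_1|\simeq1+2^l|y^\top e|$. If $d=2$, then $|y^\top e|=1$ and the last
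integral is $\lesssim2^{-l\alpha}$. If $d\ge3$, then $y^\top e$ has a bounded
density on $[-1/2,1/2]$, and the last integral is
$\lesssim\int_0^1(1+2^lt)^{-\alpha}dt\lesssim2^{-la}(1+l)^\iota$. This proves
\eqref{etwo}.
\end{proof}

\subsection{A general inequality}
Denote by $u_B$, $\widehat u_B$ and $\check u_B$ the vectors of coefficients in a
block $B$, and let $\varepsilon_B=\widehat u_B-u_B$.

\begin{lemma}\label{lemoracle}
Let $\fb\in\cF$. Conditionally on $x_1,\dots,x_n$:
\begin{enumerate}[\textup{(}i\textup{)}]
\item each entry of $\varepsilon_B$ exceeds $(1+t)V_B$ in absolute value with
probability at most $2e^{-t^2/2}$, for all $t>0$;
\item with probability at least $1-|B|n^{-\gamma}$,
\begin{equation}\label{eoracle}
|\check u_B-u_B|_{(k)}\le3\big(|u_B|_{(\lceil k/4\rceil)}\wedge
\tau_{B,\lceil k/4\rceil}\big),\qquad1\le k\le|B| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
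For odd $\varphi$ we have
$\langle\widetilde f,\varphi\rangle=\sum_iw_i(\varphi)y_i$, where
$w_i(\varphi)=\langle\sg_{x_i},\widehat Q^{-1}\varphi\rangle$. Since
$\E[y_i|x_i]=\langle\fb^-,\sg_{x_i}\rangle$, the definition of $\widehat Q$ gives
\begin{align*}
\langle\widetilde f-\fb^-,\varphi\rangle
&=\sum_iw_i(\varphi)(y_i-\E[y_i|x_i])-\lambda\langle\fb^-,\widehat Q^{-1}\varphi\rangle,\\
\langle\varphi,\widehat Q^{-1}\varphi\rangle
&=\sum_iw_i(\varphi)^2+\lambda\|\widehat Q^{-1}\varphi\|_2^2 .
\end{align*}
For $\varphi=\varphi_{j,\xi}$ with $\xi\in B$, the bias term is thus at most
$\sqrt\lambda\,\|\fb^-\|_2V_B\le V_B$ in absolute value, for $n$ large. Call the
centred term $\varepsilon^0_\xi$. By Hoeffding's lemma,
$\E e^{t\varepsilon^0_\xi}\le e^{t^2V_B^2/2}$. This proves (i).

Let $S_k$ be the average of the $k$ largest $|\varepsilon^0_\xi|$, $\xi\in B$.
Jensen's inequality gives $e^{t\E S_k}\le(2|B|/k)e^{t^2V_B^2/2}$ for $t>0$, so
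$\E S_k\le V_B\sqrt{2\log(2|B|/k)}$. Moreover, $S_k$ is the maximum of
$\theta^\top\varepsilon^0$ over the vectors $\theta$ that have $k$ entries $\pm1/k$
and all other entries $0$. It is therefore convex in $(y_i)$, with Lipschitz
constant at most
\[
\max_\theta(\theta^\top\Gamma_B\theta)^{1/2}\le V_B\wedge(W_B/\sqrt k).
\]
A convex $\ell$-Lipschitz function of independent variables in $[-1,1]$ exceeds
its mean by more than $t$ with probability at most $e^{-t^2/(8\ell^2)}$
\cite[Theorem 6.10]{BLM}. Hence, with probability at least $1-|B|n^{-\gamma}$, we
have $|\varepsilon_B|_{(k)}\le V_B+S_k\le\tau_{B,k}$ for all $k$.

We work on this event, drop the index $B$, and write $k'=\lceil k/2\rceil$. Any
two vectors satisfy $|v+\tilde v|_{(k)}\le|v|_{(k')}+|\tilde v|_{(k')}$. If the
coefficient of rank $k$ is kept, then
\[
|\widehat u|_{(k)}\le|u|_{(k')}+\tau_{k'}\le|u|_{(k')}+|\widehat u|_{(k)}/2 .
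\]
If it is discarded, then $|\widehat u|_{(k)}\le2\tau_{k'}$. The sequences
$|u|_{(k')}$ and $\tau_{k'}$ are nonincreasing, so
$|\check u|_{(k)}\le2|u|_{(k')}$ and $|\check u-\widehat u|_{(k)}\le2\tau_{k'}$ for
all $k$. Applying the inequality for sums to $\check u+(-u)$ and to
$(\check u-\widehat u)+\varepsilon$ gives \eqref{eoracle}.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
\subsubsection{Preliminaries}
By \eqref{estable} it suffices to bound the error on $u$.

\medskip\noindent\emph{The approximation error.}
By \eqref{esynth}, \eqref{ecoef} and $|\Xi_j|\lesssim2^{jm}$, the levels $j>J$
contribute $\lesssim2^{-J(s\wedge s')}$. This is $\lesssim n^{-\mu/2}$, because
$s+\kappa$ and $s'+\kappa'=s-m/r+d-1/2+\alpha/2$ are both at least $d-1/2$.

\medskip\noindent\emph{The exceptional event.}
Let $\Omega'$ be the event that $\Omega$ occurs and that \eqref{eoracle} holds in
all blocks with $j\le J$. Since $2^{Jm}\le\sqrt n$, its complement has probability
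$\lesssim n^{1/2-\gamma}$. Comparing $\widetilde f$ with $h=0$ gives
$\|\widetilde f\|_2^2\le n/\lambda$. So on the whole sample space,
$\|\widehat\fb\|_\infty\lesssim2^{Jm/2}\sqrt{n\log n}\lesssim n$. The complement of
$\Omega'$ thus adds $\lesssim n^{1+(1/2-\gamma)/z}\le n^{-1/2}$ to the risk.

\medskip\noindent\emph{The main term.}
Let $R_j=\sum_\xi(\check u_{j,\xi}-u_{j,\xi})\psi_{j,\xi}$. It remains to bound
$\|\sum_{j\le J}R_j\|_p$ on $\Omega'$. By \eqref{esynth},
\[
\Big\|\sum_{j\le J}R_j\Big\|_p\lesssim\sum_{0\le l\le j\le J}\cE_{j,l},\qquad
\cE_{j,l}=2^{jm(1/2-1/p)}\|\check u_{B_{j,l}}-u_{B_{j,l}}\|_{\ell^p}.
\]
For $B=B_{j,l}$, \eqref{ecoef} and the definition of $\sigma_{j,l}$ give
\begin{equation}\label{escale}
2^{jm(\frac12-\frac1p)}|u_B|_{(k)}\lesssim2^{-js'}k^{-1/r},\qquad
2^{jm(\frac12-\frac1p)}\sigma_{j,l}=n^{-1/2}(1+l)^{\iota/2}\,2^{j\kappa'-la/2}.
\end{equation}
By Lemma~\ref{lemV}, for every fixed $\eta\in(0,1/2]$,
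\begin{equation}\label{etau}
\tau_{B,k}\lesssim\sigma_{j,l}\sqrt{\log n},\qquad
\tau_{B,k}\lesssim\sigma_{j,l}\big(1+2^{-l\eta}\sqrt{\log n}\big)(2^{lm}/k)^\eta .
\end{equation}
We insert these bounds in \eqref{eoracle} through the inequality
$x\wedge\tau\le x^{1-\vartheta}\tau^\vartheta$, where $\vartheta\in(0,1)$. We also
use the identity
\begin{equation}\label{eexp}
m\Big(\frac1p-\frac{1-\vartheta}r\Big)-\frac{a\vartheta}2
=(s+\kappa)(\vartheta-\mud)-(s'+\kappa')(\vartheta-\mup),
\end{equation}
which follows from $\kappa-\kappa'=m/p-a/2$ and $s-s'=m\delta$.

\subsubsection{The dense zone, and the critical zone when $\alpha>0$}
In these cases $\mu=\mud$, and \eqref{ezone} gives $s/p>\delta\kappa$. This is
equivalent to $(1-\mu)/r<1/p$. Choose $\eta$ so small that both values
$\vartheta=\mu\pm\eta$ lie in $(0,1)$ and satisfy
$\eta\vartheta+(1-\vartheta)/r<1/p$. Then
\[
\big\|\big((2^{lm}/k)^{\eta\vartheta}k^{-(1-\vartheta)/r}\big)_{k\le|B|}\big\|_{\ell^p}
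\lesssim2^{lm(1/p-(1-\vartheta)/r)}.
\]
Let $\epsilon_n=n^{-1/2}(\log n)^{\iota/2}$, and define the real number
$l_*\simeq\log n$ by $2^{-l_*(s+\kappa)}=\epsilon_n$. The second bound in
\eqref{etau}, together with \eqref{escale} and \eqref{eexp}, yields
\begin{equation}\label{edense}
\cE_{j,l}\lesssim\big(1+2^{-l\eta}\sqrt{\log n}\big)\,\epsilon_n^\mu\,
2^{(l-l_*)(s+\kappa)(\vartheta-\mu)}\,2^{(j-l)(s'+\kappa')(\vartheta-\mup)}.
\end{equation}

In the dense zone we may also assume that $\mu+\eta<\mup$. Take
$\vartheta=\mu+\eta$ for $l\le l_*$ and $\vartheta=\mu-\eta$ for $l>l_*$. Since
$l_*\simeq\log n$,
\[
\sum_{j,l}\cE_{j,l}\lesssim\epsilon_n^\mu\sum_{l\ge0}
\big(1+2^{-l\eta}\sqrt{\log n}\big)2^{-c|l-l_*|}\sum_{j\ge l}2^{-c(j-l)}
\lesssim\epsilon_n^\mu=\overline\rho_n .
\]

In the critical zone $\mup=\mu$. Give $\vartheta-\mu$ the sign opposite to that of
$(l-l_*)(s+\kappa)+(j-l)(s'+\kappa')$. For each of the $J+1$ values of $j-l$, the
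sum of \eqref{edense} over $l$ is then $\lesssim\epsilon_n^\mu\sqrt{\log n}$. The
total is $\lesssim\epsilon_n^\mu(\log n)^{3/2}\le\overline\rho_n$.

\subsubsection{The polar zone when $\alpha>0$}
Now $\mu=\mup<\mud$ and $a>0$. We use the first bound in \eqref{etau} and
\[
\big\|(k^{-(1-\vartheta)/r})_{k\le|B|}\big\|_{\ell^p}
\lesssim(1+l)\,2^{lm(1/p-(1-\vartheta)/r)_+}.
\]
Define $j_*$ by $2^{-j_*(s'+\kappa')}=t_n$. We obtain
\[
\cE_{j,l}\lesssim(1+l)^2\,t_n^\mu\,2^{(j-j_*)(s'+\kappa')(\vartheta-\mu)}\,
2^{-l\,c(\vartheta)},\qquad
c(\vartheta)=\frac{a\vartheta}2-m\Big(\frac1p-\frac{1-\vartheta}r\Big)_+ .
\]
By \eqref{eexp}, $c(\mu)=\min\{a\mu/2,\ (s+\kappa)(\mud-\mu)\}>0$. Hence
$c(\mu\pm\eta)>0$ for small $\eta$. Take $\vartheta=\mu+\eta$ for $j\le j_*$ and
$\vartheta=\mu-\eta$ for $j>j_*$. This gives
\begin{equation}\label{epolar}
\cE_{j,l}\lesssim t_n^\mu\,2^{-c|j-j_*|-cl},
\end{equation}
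and the sum over $j$ and $l$ is $\lesssim t_n^\mu$.

\subsubsection{The polar and critical zones when $\alpha=0$}
Here $r\le p$. By \eqref{eoracle},
$\|\check u_B-u_B\|_{\ell^r}\le12\|u_B\|_{\ell^r}$ and
$\|\check u_B-u_B\|_{\ell^\infty}\le3\tau_{B,1}$. With $A_j=t_n2^{j\kappa}$,
\eqref{esynth}, \eqref{ecoef} and \eqref{etau} give
\[
\|R_j\|_\infty\lesssim A_j,\qquad\|R_j\|_r\lesssim D_j2^{-js},\qquad
\|R_j\|_p\lesssim2^{-js'}.
\]

Suppose first that we are in the polar zone or that $p=\infty$. Read $r/p$ as $0$
when $p=\infty$. Then
$\|R_j\|_p\lesssim(A_j^{1-r/p}2^{-jsr/p})\wedge2^{-js'}$. The first term grows
geometrically in $j$, because $\kappa(1-r/p)>sr/p$. The second decays
geometrically. Both equal $t_n^\mu$ when $2^{-j(s'+\kappa')}=t_n$. So
$\sum_j\|R_j\|_p\lesssim t_n^\mu$.

In the critical zone with $p<\infty$, we have $r<p$, $\kappa(p-r)=sr$ and
$\mu=1-r/p$. We use a pointwise argument known from the proof of
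Gagliardo--Nirenberg inequalities (see \cite{BM}). Let
$S(x)=\sum_{j\le J}A_j^{p-r}|R_j(x)|^r$. Then
$|R_j(x)|\lesssim A_j\wedge(S(x)A_j^{r-p})^{1/r}$. The sequence $(A_j)$ is
geometric. Splitting the sum where $A_j$ crosses $S(x)^{1/p}$ therefore gives
$\sum_j|R_j(x)|\lesssim S(x)^{1/p}$. Hence
\[
\Big\|\sum_{j\le J}R_j\Big\|_p^p\lesssim\sum_{j\le J}A_j^{p-r}\|R_j\|_r^r
\lesssim t_n^{p-r}\sum_{j\le J}D_j^r\lesssim t_n^{\mu p}(\log n)^{(1-r/q)_+}.
\]
This completes the proof of (i).

\subsubsection{The nonadaptive estimator}
For (ii), define $j_*$ by $2^{-j_*(s'+\kappa')}=n^{-1/2}$, and let
$\ell_{j,l}=2+l+|j-j_*|$. In \eqref{eest}, for $\xi\in B=B_{j,l}$, take
\[
\check u_{j,\xi}=\widehat u_{j,\xi}\ind_{|\widehat u_{j,\xi}|>2\tau},\qquad
\tau=\ell_{j,l}V_B .
\]
The approximation error and the complement of $\Omega$ are handled as before. Let
$\varepsilon_{j,\xi}=\widehat u_{j,\xi}-u_{j,\xi}$. Considering separately the kept
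and the discarded coefficients, we find
\[
|\check u_{j,\xi}-u_{j,\xi}|\le3(|u_{j,\xi}|\wedge\tau)
+3|\varepsilon_{j,\xi}|\ind_{|\varepsilon_{j,\xi}|>\tau}.
\]
Fix a design in $\Omega$. For the first term, repeat the proof of \eqref{epolar}
with $\ell_{j,l}$ in place of $\sqrt{\log n}$. Its contribution to $\cE_{j,l}$ is
$\lesssim n^{-\mu/2}\ell_{j,l}2^{-c\ell_{j,l}}$.

By Lemma~\ref{lemoracle}~(i), the second term has conditional $\xL^z(\Prob)$ norm
$\lesssim V_B\exp(-c\ell_{j,l}^2)$. We sum over the block by Minkowski's
inequality and use \eqref{escale}. The contribution of this term to $\cE_{j,l}$
has $\xL^z(\Prob)$ norm
\[
\lesssim(1+l)\,2^{lm}n^{-1/2}2^{j\kappa'}e^{-c\ell_{j,l}^2}
=n^{-\mu/2}(1+l)\,2^{lm+(j-j_*)\kappa'}e^{-c\ell_{j,l}^2}.
\]
Summed over $j$ and $l$, both contributions are
$\lesssim n^{-\mu/2}$.\hfill$\square$

\end{document}
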